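\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\con}{\operatorname{Con}}
\newcommand{\lin}{\operatorname{Lin}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\J}{\mathcal J}
\newcommand{\R}{\mathcal R}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{sufcon}{Sufficient Condition}
\newtheorem{claim}{Claim}

\begin{document}

\title{Lee monoid $L_5^1$ is inherently non-finitely based relative to finite block-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mikhailova and Sapir proved that a monoid is non-finitely based if its variety contains the Lee monoid $L_4^1$ and it satisfies a certain infinite series of identities. We show that for finite $\J$-trivial monoids, and more generally for finite block-groups, a single identity in three variables is enough, and that no identity is needed if the variety contains $L_5^1$. This is sharp in two ways: $L_4^1$ lies in the variety of a finitely based finite $\J$-trivial monoid, and each Lee monoid lies in the variety of a finitely based finite $\R$-trivial monoid. We also prove that a monoid is non-finitely based whenever its variety contains $L_3^1$ and is contained in the variety of some Lee monoid.
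\end{abstract}

\section{Introduction}

A semigroup $S$ is {\em finitely based} (FB) if the variety $\var S$ that it generates can be defined by finitely many identities, and {\em non-finitely based} (NFB) if it cannot. For a monoid it does not matter whether the identity element is part of the signature (see the survey \cite{MV}), so we freely substitute $1$ for variables.

For $\ell\ge2$, the {\em Lee monoid} $L_\ell^1$ is given by the monoid presentation
\[
L_\ell^1=\langle a,b \mid a^2=a,\ b^2=b,\ \underbrace{abab\cdots}_{\text{length }\ell}=0\rangle .
\]
Edmunds \cite{Ed} showed that $L_2^1$ is FB. All other Lee monoids are NFB. This is due to Zhang \cite{Zh} for $\ell=3$, to Sapir \cite{OS} for $\ell\ge5$, and to Mikhailova and Sapir \cite{MS} for $\ell=4$.

We use the terminology of \cite{MS,OS}. {\em Words} are elements of the free monoid $\mathfrak A^*$ over a countably infinite set $\mathfrak A$ of {\em variables}. An {\em island} of a word is a maximal subword of the form $x^+$, that is, a positive power of one variable. Two words have the same {\em type} if they differ only in the lengths of their islands. The {\em height} of a word in at most two variables is the number of its islands. Consider the following property of a monoid $M$.

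\smallskip
$\bullet$ (C$_\ell$) If ${\bf u}\in\{x,y\}^+$ has height at most $\ell$ and $M\models{\bf u}\approx{\bf v}$, then $\bf u$ and $\bf v$ have the same type.

\begin{fact}\label{C} \cite[Corollary 7.2]{OS}
For $\ell\ge2$, a monoid $M$ satisfies Property (C$_\ell$) if and only if $L_\ell^1\in\var M$.
\end{fact}

The main theorem of \cite{MS} reads as follows.

\begin{sufcon}\label{SC} \cite{MS}
A monoid with Property (C$_4$) is NFB provided that it satisfies, for all $n>0$, the identity
\[
(x_1x_2\dots x_n)(x_n\dots x_2x_1)(x_1x_2\dots x_n)\approx(x_1x_2\dots x_n)(x_1^2x_2^2\dots x_n^2).
\]
\end{sufcon}

Theorem 2.1 in \cite{OS} has the same form, with Property (C$_5$) and another infinite series of identities. It implies that a monoid $M$ is NFB whenever $L_5^1\in\var M\subseteq\var L_\ell^1$ for some $\ell$.

Conditions that require no identities have since been found for other $\J$-trivial monoids. A semigroup $T$ is {\em inherently NFB relative to} a class if every $S$ in this class with $T\in\var S$ is NFB. It is {\em strongly NFB} if this holds for the class of all finite semigroups. Sapir and Volkov \cite{SV} found a $42$-element $\J$-trivial monoid that is inherently NFB relative to finite $\R$-trivial semigroups. Gusev, Sapir and Volkov \cite{GSV} proved that it is strongly NFB, and a smaller example is given in \cite{HLV}. These arguments require, in particular, that no word $xt_1xt_2\dots t_nx$ forms a non-trivial identity. This fails in every Lee monoid.

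It is natural to ask whether the identities in Sufficient Condition \ref{SC} can be omitted for finite monoids. The answer is negative, but it becomes positive on passing to Property (C$_5$) within a large class of finite monoids. A finite semigroup is a {\em block-group} if its idempotents generate a $\J$-trivial subsemigroup (see \cite{Pin} for equivalent definitions). All finite $\J$-trivial semigroups, finite groups and finite inverse semigroups are block-groups, and so are their finite direct products.

\begin{theorem}\label{main}
Let $M$ be a finite monoid that is a block-group, and let $k\ge3$ be such that all $k$th powers in $M$ are idempotent. Then $M$ is NFB in each of the following cases:

(i) $M$ satisfies Property (C$_5$);

(ii) $M$ satisfies Property (C$_4$) and the identity
\begin{equation}\label{one}
x^ky^k\,t\,(x^ky^k)^k\approx(x^ky^k)^k\,t\,x^ky^k .
\end{equation}
\end{theorem}

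The next theorem shows that identity \eqref{one} cannot be omitted from (ii), and that no Property (C$_\ell$) makes the block-group hypothesis redundant in (i).

\begin{theorem}\label{sharp}
(i) For each $\ell\ge2$, some FB finite $\R$-trivial monoid satisfies Property (C$_\ell$).

(ii) Some FB finite $\J$-trivial monoid satisfies Property (C$_4$).
\end{theorem}

For arbitrary monoids we obtain a condition that needs only Property (C$_3$) and covers all NFB Lee monoids at once. Fix $k\ge2$. Given $n$, take variables $t,z_1,\dots,z_n$, let $z_i$ be the empty word for $i\notin\{1,\dots,n\}$, and put
\[
{\bf Z}_i=(z_iz_{i+1})^k(z_iz_{i+3})^k,\qquad
{\bf P}_n={\bf Z}_1{\bf Z}_3{\bf Z}_5\cdots,\qquad
{\bf Q}_n={\bf Z}_0{\bf Z}_2{\bf Z}_4\cdots .
\]
The reverse of a word $\bf u$ is denoted by $\overline{\bf u}$.

\begin{theorem}\label{three}
Let $M$ be a monoid with Property (C$_3$). If for some $k\ge2$ and infinitely many $n$ it satisfies
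\begin{equation}\label{pal}
{\bf P}_n\,t^k\,\overline{{\bf Q}_n}\approx{\bf Q}_n\,t^k\,\overline{{\bf P}_n},
\end{equation}
then $M$ is NFB.
\end{theorem}

Our identities differ from those in Sufficient Condition \ref{SC}, so that condition is not formally a special case of Theorem \ref{main} or Theorem \ref{three}. Each of these theorems does imply that $L_4^1$ is NFB. Theorems \ref{main}, \ref{three} and \ref{sharp} are proved in Section \ref{sec:main}, Section \ref{sec:three} and Sections \ref{sec:R}--\ref{sec:J}, respectively.

\section{Varieties that contain Lee monoids}

The variable $z_j$ occurs only in ${\bf Z}_j$, in the first factor of ${\bf Z}_{j-1}$ and in the second factor of ${\bf Z}_{j-3}$. This gives the following properties, where $1\le i<j\le n$:

$\bullet$ (P1) each of $z_1,\dots,z_n$ occurs at least $k$ times in ${\bf P}_n$ and in ${\bf Q}_n$;

$\bullet$ (P2) if $j-i\in\{1,3\}$, then $(z_iz_j)^k$ is a subword of ${\bf P}_n$ for odd $i$ and of ${\bf Q}_n$ for even $i$;

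$\bullet$ (P3) if $j-i\notin\{1,3\}$, then every $z_i$ precedes every $z_j$, both in ${\bf P}_n$ and in ${\bf Q}_n$.

We regard non-zero elements of $L_\ell^1$ as words over $\{a,b\}$. Every such word of height greater than $\ell$ equals $0$.

\begin{cor}\label{interval}
If $M$ is a monoid and $L_3^1\in\var M\subseteq\var L_\ell^1$ for some $\ell$, then $M$ is NFB.
\end{cor}

\begin{proof}
By Fact \ref{C} and Theorem \ref{three}, it suffices to check \eqref{pal} in $L_\ell^1$ with $k=\ell$. As in \cite{OS}, we use the fact that a word over $\{a,b\}$ with equal first and last letters has the same value as its reverse.

Let $\Theta:\mathfrak A\to L_\ell^1$ be a substitution. Both sides of \eqref{pal} become $0$ if the value of one of their variables is $0$ or involves both $a$ and $b$. By (P2), they also become $0$ if $\{\Theta(z_i),\Theta(z_j)\}=\{a,b\}$ with $j-i\in\{1,3\}$. Exclude these cases and the trivial case where all $z_i$ are sent to $1$.

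Take the least $i$ with $\Theta(z_i)\ne1$, say $\Theta(z_i)=a$. If $\Theta(z_j)=b$, then $j>i$ and $j-i\notin\{1,3\}$. By (P1) and (P3), the left side of \eqref{pal} becomes a word that begins and ends with $a$. The right side becomes its reverse.
\end{proof}

Since $L_2^1$ is FB, one cannot replace $L_3^1$ by $L_2^1$ in Corollary \ref{interval}. Notice also that every Lee monoid satisfies \eqref{one} with $k$ as in Theorem \ref{main}: either the values of $x^k$ and $y^k$ commute, or both sides equal $0$.

\begin{cor}
The monoid $L_\ell^1$ is inherently NFB relative to finite block-groups if and only if $\ell\ge5$. The same holds relative to finite $\J$-trivial semigroups. No Lee monoid is strongly NFB.
\end{cor}

\begin{proof}
Given Fact \ref{C} and Theorem \ref{sharp}, we only need to extend Theorem \ref{main}(i) to semigroups. Let $S$ be a finite block-group with $L_5^1\in\var S$. Let $M$ be the direct product of the monoids $fSf$ over all idempotents $f\in S$. Then $M$ is a block-group in $\var S$.

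A finitely generated monoid $N\in\var S$ is a homomorphic image of a subsemigroup $T$ of some finite power $S^r$. Some idempotent $f=(f_1,\dots,f_r)\in T$ is mapped to $1$. Hence $N$ is an image of the submonoid $fTf$ of $\prod_i f_iSf_i$. It follows that the monoids in $\var S$ form the monoid variety generated by $M$. So $M$ satisfies Property (C$_5$), and a finite basis for $S$ would give one for $M$, contrary to Theorem \ref{main}.
\end{proof}

\section{Identities of monoids that satisfy Property (C$_3$)}

Let $\con({\bf u})$ be the set of variables of $\bf u$, and let $\lin({\bf u})$ be the set of its {\em linear} variables, that is, those occurring once. The word ${\bf u}(x_1,\dots,x_r)$ is obtained from $\bf u$ by deleting all variables except $x_1,\dots,x_r$. A {\em subword} consists of consecutive letters, while a {\em scattered subword} is any subsequence. The following is a variant of \cite[Lemma 3.4]{OS}.

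\begin{lemma}\label{sep}
Let $M$ be a monoid with Property (C$_3$) and let $M\models{\bf u}\approx{\bf v}$.

(i) $\con({\bf u})=\con({\bf v})$ and $\lin({\bf u})=\lin({\bf v})$.

(ii) Let ${\bf u}={\bf u}_0t_1^+{\bf u}_1\dots t_m^+{\bf u}_m$, where $t_1,\dots,t_m$ are distinct variables that do not occur in the (possibly empty) words ${\bf u}_j$. Then ${\bf v}={\bf v}_0t_1^+{\bf v}_1\dots t_m^+{\bf v}_m$ with $\con({\bf v}_j)=\con({\bf u}_j)$ for all $j$.
\end{lemma}

\begin{proof}
(i) Otherwise $M$ satisfies $y\approx x^ry$ or $xy\approx(xy)^{r+1}$ for some $r\ge1$.

(ii) Substituting $y$ for $t_j$ and $x$ for all other variables shows that $t_j$ forms one island in $\bf v$. These islands come in the right order, because ${\bf u}(t_j,t_{j+1})$ has height $2$.

Let $z$ be any other variable of $\bf u$. It is absent from ${\bf u}_0$ if and only if ${\bf u}(z,t_1)$ has type $t_1z$, and likewise for $\bf v$. This settles the case $j=0$, and the case $j=m$ is dual. For $0<j<m$, substitute $y$ for $t_j$ and $t_{j+1}$, $x$ for $z$, and $1$ for the rest. If $z$ occurred in only one of ${\bf u}_j$ and ${\bf v}_j$, then $y$ would form one island on one side of the resulting identity and two on the other. This violates Property (C$_3$).
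\end{proof}

Write ${\bf W}\to_n{\bf W}'$ if ${\bf W}=\Theta({\bf u})$ and ${\bf W}'=\Theta({\bf v})$ for some identity ${\bf u}\approx{\bf v}$ of $M$ in at most $n$ variables and some substitution $\Theta:\mathfrak A\to\mathfrak A^+$. The left and right contexts in which an identity is applied can be represented by two extra variables. So the completeness theorem of equational logic yields the following.

\begin{fact}\label{chain}
If $M$ is FB, then there is $n$ such that the two sides of every semigroup identity of $M$ are connected by a sequence of steps $\to_n$.
\end{fact}

\begin{lemma}\label{cut}
Let $M$ satisfy Property (C$_3$) and let ${\bf W}\to_n{\bf W}'$. There is a set $F$ of at most $n$ variables such that every subword of $\bf W$ containing no variable from $F$ is a subword of ${\bf W}'$.
\end{lemma}

\begin{proof}
Let $F$ consist of the first letters of the words $\Theta(x)$ with $x\in\con({\bf u})$. A subword that avoids $F$ lies inside one of these words, and $\con({\bf u})=\con({\bf v})$.
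\end{proof}

\section{Idempotents of finitely based block-groups}

In this section and the next, $M$ is a finite monoid that is a block-group, $k\ge3$ is such that all $k$th powers are idempotent, and $E$ is the submonoid generated by the idempotents. Since $E$ is $\J$-trivial, we have:

$\bullet$ (J1) if $g,h_1,\dots,h_r\in E$ and $gh_1\cdots h_r=g$, then $gh_i=g$ for all $i$; the dual statement also holds;

$\bullet$ (J2) if $h$ is a product of idempotents $a$ and $b$ involving both of them, then $h^k$ is the zero of the submonoid generated by $a$ and $b$.

Indeed, in (J1) the elements $g,gh_1,gh_1h_2,\dots$ generate the same ideal of $E$. Property (J2) follows from (J1) applied to $h^kh^k=h^k$.

The next lemma is the reason why Theorem \ref{main}(i) needs no identities: a finite basis forces the required ones.

\begin{lemma}\label{forced}
Suppose that $M$ is FB and satisfies Property (C$_3$). Let $a,b$ be idempotents, $e=(ab)^k$ and $s,t\in E$. Then
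\begin{equation}\label{move5}
as\cdot ba\cdot te=as\cdot e\cdot te\qquad\text{and}\qquad et\cdot ab\cdot sa=et\cdot e\cdot sa .
\end{equation}
\end{lemma}

\begin{proof}
The hypotheses are self-dual, so we prove only the first equality. Take $n$ from Fact \ref{chain}. We use a version of the words introduced by Sapir and Volkov \cite{SV}. Let ${\bf w}_0=x_0x_1\dots x_n$, and obtain ${\bf w}_{i+1}$ from ${\bf w}_i$ by inserting a new variable in front of each letter. Put ${\bf w}={\bf w}_0{\bf w}_1\dots{\bf w}_{h-1}$, where $h=|E|$. Then:

(a) of any two adjacent letters of $\bf w$, at least one is the first occurrence of its variable; hence no subword of length $2$ occurs twice in $\bf w$;

(b) any $n+1$ consecutive letters of $\bf w$ are distinct.

Let $\bf U$ be obtained from $\bf w$ by raising every letter to the $k$th power. Then $M\models{\bf U}\approx x_1^k{\bf U}$. To see this, substitute idempotents for the variables, and let $g_i$ be the value of ${\bf w}_i\dots{\bf w}_{h-1}$ for $0\le i\le h$. We have $g_i=g_j$ for some $i<j$. By (J1), the value of each variable of ${\bf w}_i$ fixes $g_i$ from the left. Since $\con({\bf w}_0\dots{\bf w}_i)=\con({\bf w}_i)$, we get $g_0=g_i$, and the value of $x_1$ fixes $g_0$.

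The words $\bf U$ and $x_1^k{\bf U}$ have different types. So there is a step
\[
{\bf W}=\Theta({\bf u})\to_n\Theta({\bf v})={\bf W}'
\]
in which $\bf W$ has the type of $\bf w$ and ${\bf W}'$ does not. By (a), each variable $x$ such that $\Theta(x)$ involves two distinct letters is linear in $\bf u$, and hence in $\bf v$. Inside each $\Theta(x)$, insert a new variable (a {\em marker}) between every two adjacent distinct letters. Add one more marker at the left end and one at the right end of both sides. We obtain an identity of $M$ in which all markers are linear, and which turns into ${\bf W}\approx{\bf W}'$ when they are deleted.

By Lemma \ref{sep}, the markers cut $\bf W$ and ${\bf W}'$ into corresponding pieces with equal contents. Some piece ${\bf c}=y_1^+\dots y_r^+$ of $\bf W$ differs in type from the corresponding piece ${\bf c}'$. Here $\bf c$ consists of whole islands of $\bf W$, and $y_1\dots y_r$ is a subword of $\bf w$. Each of $y_2,\dots,y_r$ is the first letter of one of at most $n$ words $\Theta(x)$. By (b), $r\le n+1$ and $y_1,\dots,y_r$ are distinct. Therefore ${\bf c}'$ has a scattered subword $y_{i+1}y_i$ for some $i$.

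By (a), one of $y_i,y_{i+1}$ does not occur to the left of $\bf c$, and hence does not occur to the left of ${\bf c}'$. Substitute $b$ for this variable and $a$ for the other one. Substitute $s$ and $t$ for the two markers around the piece, and $1$ for everything else. Multiplying by $a$ on the left and by $e$ on the right, we obtain
\begin{equation}\label{dd}
as\,{\bf d}\,te=as\,{\bf d}'\,te\qquad\text{for all idempotents $a,b$ and all $s,t\in E$.}
\end{equation}
Here ${\bf d}\in\{ab,ba\}$, and ${\bf d}'$ is a word over $\{a,b\}$ with the scattered subword $\overline{\bf d}$.

For words ${\bf g},{\bf g}'$ over $\{a,b\}$, write ${\bf g}\equiv{\bf g}'$ if ${\bf g}te={\bf g}'te$ for all idempotents $a,b$ and all $t\in E$. This relation is a congruence. It is invariant under interchanging $a$ and $b$, and it identifies words of the same type. Moreover:

(*) if non-empty words ${\bf g}\equiv{\bf g}'$ begin with the same letter and ${\bf g}'$ has greater height, then ${\bf g}\equiv e$.

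Indeed, ${\bf g}\equiv{\bf gh}$ for a word $\bf h$ involving both letters, so ${\bf g}\equiv{\bf gh}^k\equiv e$ by (J2). Two cases remain.

{\bf Case 1:} ${\bf d}=ab$, or ${\bf d}=ba$ and ${\bf d}'$ has type $ab$.

Taking $s=1$ in \eqref{dd}, we see that $ab$ is equivalent to a word of greater height that begins with $a$. By (*), $ab\equiv e$. By symmetry, $ba\equiv e$, and the required equality follows.

{\bf Case 2:} ${\bf d}=ba$ and ${\bf d}'$ has height at least $3$.

Taking $s=b$ in \eqref{dd} gives $aba\equiv ab{\bf d}'$, and the right side has height at least $4$. By (*) and symmetry, $aba\equiv e\equiv bab$. Hence ${\bf d}'\equiv e$, and \eqref{dd} gives the required equality.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:main}

Suppose that $M$ is FB, and take $n$ from Fact \ref{chain}. Put $\ell=5$ in case (i) and $\ell=4$ in case (ii). If $\ell=5$, we have \eqref{move5}. If $\ell=4$, then \eqref{one} gives $ba\cdot te=et\cdot ba$ in the notation of Lemma \ref{forced}. Multiplying this by $e$ on the left, we get
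\begin{equation}\label{move4}
ba\cdot te=ete=et\cdot ba .
\end{equation}

Choose an even $m>2\max\{n,|E|\}$, and take variables $x_i,y_i,s_i,t_i$ for $1\le i\le m$. Indices are read modulo $m$. Write $\langle xy\rangle$ for $(x^ky^k)^k$, and put ${\bf e}_i=\langle x_iy_i\rangle$. Call an index $i$ {\em reversed} if $\ell=5$ and $i$ is even. For a word $\bf c$, define the $i$th {\em joint} as
\[
{\bf J}_i({\bf c})=\begin{cases}
s_i^k\,\langle y_iy_{i+1}\rangle\,{\bf c}\,\langle x_ix_{i+1}\rangle\,t_i^k&\text{if $i$ is not reversed},\\
s_i^k\,\langle x_ix_{i+1}\rangle\,{\bf c}\,\langle y_iy_{i+1}\rangle\,t_i^k&\text{if $i$ is reversed}.
\end{cases}
\]
Let ${\bf X}=x_1^k\dots x_m^k$ if $\ell=5$, and let $\bf X$ be empty if $\ell=4$. Put
\[
{\bf T}({\bf c}_1,\dots,{\bf c}_m)={\bf X}\cdot\prod_{i\text{ odd}}{\bf J}_i({\bf c}_i)\cdot\prod_{i\text{ even}}{\bf J}_i({\bf c}_i)\cdot{\bf X},
\]
\[
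{\bf U}={\bf T}({\bf e}_1,{\bf e}_2,\dots,{\bf e}_m),\qquad{\bf V}={\bf T}({\bf e}_2,\dots,{\bf e}_m,{\bf e}_1).
\]
Thus $\bf V$ is obtained from $\bf U$ by shifting the words ${\bf e}_i$ around a cycle of joints.

\begin{claim}\label{holds}
$M\models{\bf U}\approx{\bf V}$.
\end{claim}

\begin{proof}
Fix a substitution into $M$. All words in this proof are products of $k$th powers of variables, so their values lie in $E$. We first establish the following rule.

(**) Let $\{i,i'\}=\{j-1,j\}$. If ${\bf c}_{i'}$ contains the subword ${\bf e}_j$, then replacing ${\bf c}_i=1$ by ${\bf c}_i={\bf e}_j$ does not change the value of $\bf T$.

Let $a$ and $b$ be the values of $x_j^k$ and $y_j^k$. By (J2), the value of ${\bf J}_i(1)$ is unchanged if we put $ba$ (for reversed $i$, $ab$) in place of ${\bf c}_i$. The joint $i'$ lies to the right of the joint $i$ if $i$ is odd, and to the left if $i$ is even. So (**) follows from \eqref{move4} when $\ell=4$. When $\ell=5$ it follows from \eqref{move5}, the outer factor $a$ being supplied by $\bf X$.

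Since $E$ is $\J$-trivial, the value of a growing product of elements of $E$ changes fewer than $|E|$ times. As $m>2|E|$, there is $i$ such that, in each of $\bf U$ and $\bf V$, the prefixes ending just before and just after the $i$th joint have equal values. By (J1), we may replace ${\bf c}_i$ by ${\bf e}_i{\bf e}_{i+1}$ in both $\bf U$ and $\bf V$ without changing their values.

Start with the modified $\bf U$. For $j=i+1,i+2,\dots,i+m-1$ in turn, apply (**) twice. First erase ${\bf c}_j={\bf e}_j$, which is allowed because ${\bf c}_{j-1}$ contains ${\bf e}_j$. Then set ${\bf c}_j={\bf e}_{j+1}$, which is allowed because ${\bf c}_{j+1}$ contains ${\bf e}_{j+1}$. The result is the modified $\bf V$.
\end{proof}

Now let $\bf W$ be any word with $M\models{\bf U}\approx{\bf W}$. Apply Lemma \ref{sep} to all the variables $s_i$ and $t_i$. It shows that $\bf W$ consists of joints $s_i^+{\bf B}_it_i^+$, in the same order as in $\bf U$, between two words with content $\con({\bf X})$. Here $\con({\bf B}_i)=\{x_i,y_i,x_{i+1},y_{i+1}\}$. Call $j\in\{i,i+1\}$ {\em active} in ${\bf B}_i$ if ${\bf B}_i$ has the scattered subword $x_jy_j$ (for reversed $i$, $y_jx_j$).

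\begin{claim}\label{or}
Each $j$ is active in ${\bf B}_{j-1}$ or in ${\bf B}_j$.
\end{claim}

\begin{proof}
Otherwise ${\bf W}(x_j,y_j)$ has type $y_jx_jy_jx_j$ if $\ell=4$, and type $x_jy_jx_jy_jx_j$ if $\ell=5$. But ${\bf U}(x_j,y_j)$ has height at least $2k\ge6$, contrary to Property (C$_\ell$).
\end{proof}

\begin{claim}\label{nand}
The indices $i$ and $i+1$ are not both active in ${\bf B}_i$.
\end{claim}

\begin{proof}
Let $\{j,j'\}=\{i,i+1\}$, and suppose first that $i$ is not reversed. Substitute $y$ for $s_i$ and $y_j$, $x$ for $x_{j'}$ and $t_i$, and $1$ for the rest. The $i$th joint of $\bf U$ becomes $y^+x^+$. One of the joints $i-1$, $i+1$ becomes $x^+$ and the other becomes $y^+$. All other joints disappear. So $y$ forms at most two islands in the image of $\bf U$, and if $\ell=4$ then so does $x$. This image has height at most $\ell$, and hence so does the image of $\bf W$.

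Suppose that $x_{j'}y_j$ is a scattered subword of ${\bf B}_i$. Then the image of the $i$th joint of $\bf W$ has the scattered subword $yxyx$. This joint is followed by a $y$ if $i$ is odd, and preceded by an $x$ if $i$ is even. If $\ell=5$, then $i$ is odd and there is also an $x$ at each end of the word. In all cases the height exceeds $\ell$, a contradiction.

Thus in ${\bf B}_i$ every $y_i$ precedes every $x_{i+1}$, and every $y_{i+1}$ precedes every $x_i$. If both indices were active, there would be four occurrences in the impossible order $x_i<y_i<x_{i+1}<y_{i+1}<x_i$.

For reversed $i$, interchange the images of $s_i$ and $t_i$. The image of $\bf U$ again has height at most $5$. A scattered subword $y_jx_{j'}$ of ${\bf B}_i$ would give the scattered subword $x\cdot y\cdot xyxy\cdot x$ in the image of $\bf W$. We conclude as before, with all inequalities reversed.
\end{proof}

By Claims \ref{or} and \ref{nand}, if $i$ is active in ${\bf B}_i$, then $i+1$ is active in ${\bf B}_{i+1}$. So $i$ is active in ${\bf B}_i$ either for all $i$ or for no $i$. The first alternative holds for $\bf U$ and the second for $\bf V$.

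Let ${\bf W}\to_n{\bf W}'$, and take $F$ from Lemma \ref{cut}. Each variable occurs in at most two joints and $m>2n$, so some subword $s_i{\bf B}_it_i$ avoids $F$. Then ${\bf W}'$ has the same ${\bf B}_i$, and the same alternative holds for $\bf W$ and ${\bf W}'$. Hence no sequence of steps $\to_n$ leads from $\bf U$ to $\bf V$. This contradicts Claim \ref{holds} and the choice of $n$. \qed

\section{Proof of Theorem \ref{three}}\label{sec:three}

Suppose that $M$ is FB, and let $r$ be the number given by Fact \ref{chain}. Take $n>18r+10$ such that $M$ satisfies \eqref{pal}.

Let $M\models{\bf P}_nt^k\overline{{\bf Q}_n}\approx{\bf W}$. By Lemma \ref{sep}, ${\bf W}={\bf W}_1t^+\overline{{\bf W}_2}$, where $\con({\bf W}_1)=\con({\bf W}_2)=\{z_1,\dots,z_n\}$. If $i<j$ and $j-i\notin\{1,3\}$, then ${\bf W}(z_i,z_j)$ has type $z_iz_jz_i$ by (P3) and Property (C$_3$). So ${\bf W}_1$ and ${\bf W}_2$ also satisfy (P3).

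Call $i\in\{1,\dots,n-3\}$ {\em active} in ${\bf W}_s$ if $z_{i+3}z_i$ is a scattered subword of ${\bf W}_s$. Each $i$ is active in ${\bf W}_1$ or in ${\bf W}_2$. Otherwise ${\bf W}(z_i,z_{i+3})$ would have height $3$, contrary to (P2) and Property (C$_3$). On the other hand, $i$ and $i+1$ cannot be active in the same ${\bf W}_s$, since (P3) would then give four occurrences in the order
\[
z_{i+3}<z_i<z_{i+4}<z_{i+1}<z_{i+3}.
\]
Hence the indices active in ${\bf W}_1$ are either exactly the odd ones or exactly the even ones. By (P2), they are odd for the left side of \eqref{pal} and even for the right side.

It remains to show that a step ${\bf W}\to_r{\bf W}'$ preserves this parity. Take $F$ from Lemma \ref{cut}. By the choice of $n$, some $i\ge3$ is active in ${\bf W}_1$ and such that none of $z_{i-5},\dots,z_{i+3}$ lies in $F$. Let $\bf w$ be the subword of ${\bf W}_1$ from the last $z_{i-2}$ to the last $z_i$. By (P3), $\bf w$ involves only $z_{i-5},\dots,z_{i+3}$ and has the scattered subword $z_{i-2}z_{i+3}z_i$.

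So $\bf w$ is a subword of ${\bf W}'={\bf W}_1't^+\overline{{\bf W}_2'}$. It cannot lie in $\overline{{\bf W}_2'}$, where every $z_i$ precedes every $z_{i-2}$. Therefore $i$ is active in ${\bf W}_1'$. The two sides of \eqref{pal} are thus not connected by steps $\to_r$, a contradiction. \qed

\section{Proof of Theorem \ref{sharp}(i)}\label{sec:R}

Both monoids in Theorem \ref{sharp} come from the following lemma.

\begin{lemma}\label{fg}
Let $\sim$ be a fully invariant congruence on $\mathfrak A^*$ generated by finitely many identities. Suppose that $\sim$ has finitely many classes on $\{x,y,z\}^*$, and that ${\bf u}\sim{\bf v}$ whenever ${\bf u}(x_1,x_2,x_3)\sim{\bf v}(x_1,x_2,x_3)$ for all $x_1,x_2,x_3\in\mathfrak A$. Then the finite monoid $M=\{x,y,z\}^*/{\sim}$ satisfies ${\bf u}\approx{\bf v}$ if and only if ${\bf u}\sim{\bf v}$. In particular, $M$ is FB.
\end{lemma}

\begin{proof}
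If ${\bf u}\sim{\bf v}$, then $M\models{\bf u}\approx{\bf v}$ by full invariance. For the converse, substitute the generators of $M$ for any three variables and $1$ for the others.
\end{proof}

We will also use the {\em Helly property}: pairwise intersecting intervals of a finite chain have a common element.

Put $H=\ell+1$. Let $\sim$ be the equivalence on $\mathfrak A^*$ generated by the moves
\[
\begin{array}{ll}
{\bf p}\,xy\,{\bf q}\sim{\bf p}\,yx\,{\bf q}&\text{if ${\bf p}(x,y)$ has height at least $H$},\\
{\bf p}\,x\,{\bf q}\sim{\bf p}\,x^2\,{\bf q}&\text{if $x$ occurs in $\bf p$ at least $H$ times}.
\end{array}
\]
This is a congruence. The image of the first move under a substitution $\Theta$ is a sequence of such moves. The image of the second is obtained by doubling each letter of $\Theta(x)$ and then applying the first move repeatedly. So $\sim$ is fully invariant.

In either move, keep the $H$ letters of $\bf p$ that witness the condition, and replace $\bf q$ and the remaining parts of $\bf p$ by new linear variables. This shows that $\sim$ is generated by finitely many identities.

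Both moves hold in $L_\ell^1$. Indeed, if the values of $x$ and $y$ do not commute in the first move, or the value of $x$ is not idempotent in the second, then the value of $\bf p$ is $0$.

The {\em label} of the displayed occurrence in ${\bf u}={\bf p}x{\bf q}$ is the pair $(x,\lambda)$, where
\[
\lambda(x)=\min\{H,\ \text{number of occurrences of $x$ in ${\bf p}$}\},
\]
\[
\lambda(y)=\min\{H,\ \text{height of }({\bf p}x)(x,y)\}\quad\text{for }y\ne x.
\]
Each $\lambda(y)$ is non-decreasing along the occurrences of $x$. Let $\Lambda({\bf u})$ be the set of all labels in $\bf u$.

\begin{lemma}\label{labels}
${\bf u}\sim{\bf v}$ if and only if $\Lambda({\bf u})=\Lambda({\bf v})$.
\end{lemma}

\begin{proof}
The first move preserves the label of every occurrence, and the second repeats one label. Conversely, let $\Lambda({\bf u})=\Lambda({\bf v})$.

Suppose that the two displayed occurrences in ${\bf p}x{\bf w}x{\bf q}$ have the same label $(x,\lambda)$. Then $\lambda(y)=H$ for all $y\in\con(x{\bf w})$. So the second $x$ can be moved across $\bf w$ and erased. We may therefore assume that $\bf u$ and $\bf v$ are two orderings of one set of labels, without repetitions.

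If the orderings differ, then ${\bf u}={\bf p}xy{\bf q}$, where the labels $(x,\lambda)$ and $(y,\mu)$ of the displayed letters come in the opposite order in $\bf v$. By monotonicity, $x\ne y$. Suppose that ${\bf p}(x,y)$ has height less than $H$. If $\lambda(y)<H$, then $\lambda(y)<\mu(x)$, so $(x,\lambda)$ precedes $(y,\mu)$ in $\bf v$, a contradiction.

If $\lambda(y)=H$, then $(x,\lambda)$ begins the $H$th island of ${\bf u}(x,y)$ and is the least label of $x$ with value $H$ at $y$. The words ${\bf u}(x,y)$ and ${\bf v}(x,y)$ begin with the same letter, since this letter is $x$ exactly when some label of $x$ has value $1$ at $y$. So $(x,\lambda)$ also begins the $H$th island of ${\bf v}(x,y)$. As $\mu(x)=H$, we reach the same contradiction.

Hence the first move applies to ${\bf p}xy{\bf q}$. Induction on the number of inversions gives ${\bf u}\sim{\bf v}$.
\end{proof}

Words in three given variables have only finitely many labels. The occurrences of $x$ with a prescribed value of $\lambda(y)$ form an interval among all occurrences of $x$. By the Helly property, $\Lambda({\bf u})$ is determined by the sets $\Lambda({\bf u}(x,y,z))$. So Lemma \ref{fg} gives an FB finite monoid $M$ with $L_\ell^1\in\var M$. It is $\R$-trivial by Lemma \ref{labels}, because $\Lambda({\bf u})\subseteq\Lambda({\bf uw})$ for all words $\bf u$ and $\bf w$. \qed

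\section{Proof of Theorem \ref{sharp}(ii)}\label{sec:J}

Call distinct variables $x,y\in\con({\bf u})$ {\em loose} in $\bf u$ if ${\bf u}(x,y)$ has height at least $5$, and {\em tight} otherwise. Now let $\sim$ be the equivalence on $\mathfrak A^*$ generated by the following moves and their duals.

\smallskip
(A) ${\bf p}\,{\bf w}x\,{\bf q}\sim{\bf p}\,x{\bf w}x\,{\bf q}$, provided that $x\in\con({\bf p})$, $\con({\bf w}x)\subseteq\con({\bf q})$, and $x$ is loose in ${\bf pw}x{\bf q}$ with every other variable of $\bf w$.

(B) ${\bf p}\,{\bf w}^3{\bf q}\sim{\bf p}\,x{\bf w}^3{\bf q}$, provided that $x\in\con({\bf w})$.
\smallskip

These moves are modelled on Blanchet-Sadri's basis \cite{BS} for the identities that preserve scattered subwords of length at most $3$.

\begin{lemma}\label{J1}
The relation $\sim$ is a fully invariant congruence. It is generated by finitely many identities, and they hold in $L_4^1$.
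\end{lemma}

\begin{proof}
Clearly $\sim$ is a congruence. Let $\Theta$ be a substitution. The image of (B) is obtained by inserting the letters of $\Theta(x)$ one at a time. For (A), insert them one at a time, from last to first, immediately after $\Theta({\bf p})$. Match each with its copy in the factor $\Theta(x)$ that follows $\Theta({\bf w})$. Every such insertion is a move (A). Indeed, distinct letters of $\Theta(x)$ are loose because $x$ occurs at least three times. If $x$ and $y$ are loose, then each letter of $\Theta(x)$ is loose with each different letter of $\Theta(y)$.

Move (B) follows from $(xyz)^3\approx y(xyz)^3$. Move (A) reduces by induction to the case where $\bf w$ has length at most $1$, since
\[
{\bf pw}'yx{\bf q}\sim{\bf pw}'xyx{\bf q}\sim{\bf p}x{\bf w}'xyx{\bf q}\sim{\bf p}x{\bf w}'yx{\bf q}.
\]
In that case its conditions are witnessed by at most eight letters of $\bf p$ and $\bf q$. Replacing the remaining parts of $\bf p$ and $\bf q$ by new linear variables, we see that it is an instance of one of finitely many moves.

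Finally, consider a substitution $\Theta$ into $L_4^1$ with non-zero values. In (B), either $\Theta({\bf w})^3=0$, or $\Theta({\bf w})$ is an idempotent that absorbs $\Theta(x)$. In (A), both sides equal $0$ if $\Theta(x)$ involves both letters, and the case $\Theta(x)=1$ is trivial. Let, say, $\Theta(x)=a$. If $\Theta({\bf w})\in\{1,a\}$, then the two sides are equal. Otherwise the value of a variable loose with $x$ involves $b$, and both sides equal $0$. The dual moves are treated in the same way.
\end{proof}

The {\em signature} of the displayed occurrence in ${\bf u}={\bf p}x{\bf q}$ is the set of the following statements:

$\bullet$ ``$y$ is on the left'', for each $y\in\con({\bf p})$;

$\bullet$ ``$y$ is on the right'', for each $y\in\con({\bf q})$;

$\bullet$ ``island number $i$ with respect to $y$'', for each $y$ tight with $x$, where the occurrence lies in the $i$th island of ${\bf u}(x,y)$.

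The {\em profile} of $\bf u$ records the loose pairs and, for each $x$, those signatures of occurrences of $x$ that are maximal under inclusion.

\begin{lemma}\label{J2}
(i) If ${\bf u}\sim{\bf v}$, then $\bf u$ and $\bf v$ have the same profile.

(ii) The profile of $\bf u$ is determined by the profiles of the words ${\bf u}(x,y,z)$.
\end{lemma}

\begin{proof}
(i) A move can change the type of ${\bf u}(x,y)$ only if $x$ and $y$ are loose both before and after it. In (A), the old occurrences keep their signatures, and the signature of the new $x$ is contained in that of the other displayed $x$. In (B), the occurrences in $\bf p$, in $\bf q$ and in the middle copy of $\bf w$ keep their signatures. The signature of any other occurrence is contained in that of an occurrence of the same variable in the middle copy.

(ii) Each statement holds on an interval of the occurrences of $x$. By the Helly property, a set of statements is contained in a signature if and only if each of its subsets of size at most $2$ is. Such a subset involves at most two variables besides $x$.
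\end{proof}

\begin{lemma}\label{J3}
If $\bf u$ and $\bf v$ have the same profile, then ${\bf u}\sim{\bf v}$.
\end{lemma}

\begin{proof}
For a finite set $D$ of variables, let $[D]$ be the cube of their product. We write $[Dx]$ for $[D\cup\{x\}]$. By (B) and its dual, $[D]$ absorbs every word over $D$ on either side. In particular, the order of the variables in $[D]$ does not matter modulo $\sim$.

\smallskip
{\bf Step 1: runs.} For each maximal signature of $x$, choose one occurrence with this signature and call it a {\em centre}. From left to right, the ``left'' statements accumulate, the ``right'' statements disappear and the island numbers do not decrease. Hence the order of the centres of $x$ is determined by their signatures. Also, if the signature of an occurrence is contained in that of a centre, then the same holds for all occurrences of $x$ between the two.

So the occurrences of $x$ can be split into consecutive {\em runs}, each containing one centre, such that all signatures in a run are contained in that of its centre.

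Call a run {\em thin} if its centre is the first or the last occurrence of $x$, and {\em thick} otherwise. This can be read from the signature, and a thin run consists of its centre alone. Using (A) with empty $\bf w$, double the centre of each thick run in both $\bf u$ and $\bf v$. Denote the first and last occurrences in a run $I$ by $l(I)$ and $r(I)$, and call them its {\em ends}. A thick run has two ends and a thin run has one.

Identify the runs of $\bf u$ with those of $\bf v$ by their variables and the signatures of their centres. Then $\bf u$ and $\bf v$ define two linear orders $<_{\bf u}$ and $<_{\bf v}$ on one set of ends. These orders agree in the following respects.

(O1) We have $l(I)\le r(I)$. Of two runs of one variable, or of two tight variables, one lies entirely before the other, and it is the same one in both orders.

(O2) Let $I$ be a run of $x$ and $J$ a run of $y\ne x$. If $J$ is the first run of $y$, then the orders agree on the pair $l(J),r(I)$. If $J$ is the last run of $y$, then they agree on the pair $l(I),r(J)$.

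For tight variables, (O1) follows from the island numbers. In the first part of (O2), $l(J)<r(I)$ holds exactly when the signature of the centre of $I$ contains ``$y$ is on the left''. The second part is dual.

Call a linear order $<$ on the ends {\em admissible} if it includes all inequalities common to $<_{\bf u}$ and $<_{\bf v}$. Define a word ${\bf W}(<)$ by reading the ends in this order. At a thin run of $x$, write $x$. In the gap between two consecutive ends, write $[D]$, where $D$ is the set of variables having a thick run that spans the gap.

\smallskip
{\bf Step 2: ${\bf u}\sim{\bf W}(<_{\bf u})$ and ${\bf v}\sim{\bf W}(<_{\bf v})$.} Between each two adjacent letters of $\bf u$ insert $[D]$, one letter at a time, where $D$ is the set of variables having a run that spans this place. We check that each insertion is a move.

Suppose that $x$ is inserted between $l(I)$ and the centre of its run $I$; the other case is dual. Write the current word as ${\bf pw}x{\bf q}$, with the centre displayed and the new letter to be placed after $\bf p$. Then $x$ occurs in both $\bf p$ and $\bf q$. Every other variable $y$ of $\bf w$, whether original or already inserted, has a run whose span meets the span of $I$. By (O1), $y$ is loose with $x$. Moreover, $y$ occurs in $\bf u$ to the right of $l(I)$, and hence to the right of the centre. So (A) applies.

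After all insertions, each original letter of a thick run is absorbed by a neighbouring cube. Merging equal adjacent cubes, we get ${\bf W}(<_{\bf u})$. The same argument applies to $\bf v$.

\smallskip
{\bf Step 3: changing the order.} One can pass from $<_{\bf u}$ to $<_{\bf v}$ through admissible orders, each time transposing two consecutive ends on which $<_{\bf u}$ and $<_{\bf v}$ disagree. Consider one transposition, and assume by induction that the word before it is equivalent to $\bf u$. By (O1), the two ends belong to runs $I$ and $J$ of variables $x$ and $y$, respectively, that are loose in $\bf u$. Up to symmetry and duality, there are three cases.

{\bf Case 1:} both runs are thick, and the ends are $l(I)$ and $l(J)$.

Only the cube between these ends changes. In both words it is absorbed by the next cube.

{\bf Case 2:} $J$ is thin and is the first occurrence of $y$.

By (O2), $I$ is thick, its transposed end is $l(I)$, and $I$ is not the first run of $x$. Up to absorption, the two words are
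\[
{\bf p}\,[D][D]\,y\,[Dx]\,{\bf q}\qquad\text{and}\qquad{\bf p}\,[D][Dx]\,y\,[Dx]\,{\bf q},
\]
where $x,y\notin D$, $x\in\con({\bf p})$ and $y\notin\con({\bf p})$. Deleting all variables except $x$ and $y$ gives words of the same type. So $x$ and $y$ are loose in both words, and in particular $y\in\con({\bf q})$. Three moves (A), each using the first $x$ after $y$, turn the first word into the second.

{\bf Case 3:} both runs are thick, and the ends are $r(I)$ and $l(J)$.

By (O2), $I$ is not the last run of $x$ and $J$ is not the first run of $y$. The two words are
\[
{\bf W}^-={\bf p}\,[Dx][D][Dy]\,{\bf q}\qquad\text{and}\qquad{\bf W}^+={\bf p}\,[Dx][Dxy][Dy]\,{\bf q},
\]
where $x,y\notin D$, $y\in\con({\bf p})$ and $x\in\con({\bf q})$.

We claim that $x$ and $y$ are loose in ${\bf W}^-$. Otherwise neither ${\bf p}[Dx]$ nor $[Dy]{\bf q}$ has the scattered subword $xy$. Whenever a run of $x$ begins before a run of $y$ ends, the letters written for these runs include an $x$ before a $y$. So the order that defines ${\bf W}^-$ has two properties: all runs of $y$ before $J$ end before the first run of $x$ begins, and all runs of $x$ after $I$ begin after the last run of $y$ ends.

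By (O2) and admissibility, both $<_{\bf u}$ and $<_{\bf v}$ have these properties. One of them also has $r(I)<l(J)$. Then ${\bf u}(x,y)$ or ${\bf v}(x,y)$ has type $yxyx$, although $x$ and $y$ are loose in both words. This proves the claim.

By absorption, ${\bf W}^-\sim{\bf p}[Dx][Dx][Dy]{\bf q}$. Three moves (A), each using the first $y$ of $[Dy]$, turn this word into ${\bf W}^+$.

Thus ${\bf u}\sim{\bf W}(<_{\bf v})\sim{\bf v}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}(ii)]
Words in three given variables have only finitely many profiles. By Lemmas \ref{J1}--\ref{J3}, Lemma \ref{fg} applies and gives an FB finite monoid $M$ with $L_4^1\in\var M$. If $g=gst$ in $M$, then the dual of (B) gives $g=g(st)^3=g(st)^3s=gs$. So $M$ is $\R$-trivial. Dually it is $\mathcal L$-trivial, and being finite, it is $\J$-trivial.
\end{proof}

\end{document}
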